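\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,shuffle,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\tG}{\widetilde G}
\newcommand{\DE}{\mathcal{DE}^S}
\newcommand{\TE}{\mathcal{TE}^S}

\title[Symmetric double and triple Eisenstein series]{Short proofs of two theorems on symmetric multiple Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hara, Sakugawa and Tasaka determined the space of symmetric double Eisenstein series of weight $k$, and showed that cusp forms for ${\rm SL}_2(\Z)$ are linear combinations of symmetric triple Eisenstein series. We give short elementary proofs of both theorems. For odd $k$, the spanning property and the independence of their basis of $\lfloor k/3\rfloor$ elements both come from divisibility by powers of $abc$, where $a+b+c=0$. This replaces the representation theory and the binomial rank computation of the original proof.
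\end{abstract}

\maketitle

\section{Introduction}

This note gives simpler proofs of the two main theorems of Hara, Sakugawa and Tasaka \cite{HST} on the \emph{symmetric multiple Eisenstein series}
\begin{equation}\label{eq:def}
G^{\shuffle,S}_{k_1,\ldots,k_d}=\sum_{j=0}^d(-1)^{k_{j+1}+\cdots+k_d}\,G^{\shuffle}_{k_1,\ldots,k_j}\,G^{\shuffle}_{k_d,\ldots,k_{j+1}}\qquad(k_1,\ldots,k_d\ge1).
\end{equation}
Here $G^\shuffle_\bk$ is the shuffle regularized multiple Eisenstein series of Bachmann and Tasaka \cite{BT}, a power series in $q=e^{2\pi i\tau}$, and $G^\shuffle_\varnothing=1$.

\subsection{Main results}

For $\bk=(k_1,\ldots,k_d)$ of weight $k=k_1+\cdots+k_d$, put
\[
\tG_\bk=(2\pi i)^{-k}G^\shuffle_\bk,\qquad S_\bk=(2\pi i)^{-k}G^{\shuffle,S}_\bk .
\]
Thus $S_\bk$ is the series denoted by $\tG^{\shuffle,S}_\bk$ in \cite{HST}. Let $\DE_k$ and $\TE_k$ be the $\Q$-spans of the $S_\bk$ of weight $k$ with $d=2$ and $d=3$, respectively. We write $M_k^\Q$ for the space of modular forms of weight $k$ on ${\rm SL}_2(\Z)$ whose Fourier coefficients are rational, and $f'=q\,df/dq$.

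\begin{theorem}[{\cite[Theorem 1.1]{HST}}]\label{thm:triple}
All cusp forms in $M_k^\Q$ belong to $\TE_k$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{HST}}]\label{thm:main}
\leavevmode
\begin{enumerate}[leftmargin=25pt,label={\rm(\roman*)}]
\item If $k\ge6$ is even, then
\[
\DE_k=M_k^\Q\oplus\Q\,\tG'_{k-2},\qquad
\dim_\Q\DE_k=\Bigl\lfloor\frac{k+4}{4}\Bigr\rfloor-\Bigl\lfloor\frac{k-2}{6}\Bigr\rfloor .
\]
\item If $k\ge3$ is odd, then the series $S_{j,k-j}$ with $1\le j\le\lfloor k/3\rfloor$ are a basis of $\DE_k$. Hence $\dim_\Q\DE_k=\lfloor k/3\rfloor$.
\end{enumerate}
\end{theorem}

Most of the work in the original proofs goes into Theorem~\ref{thm:main}~(ii). For the upper bound, the solution space of the linear shuffle relation is identified, through representations of $\mathfrak S_3$, with the dual of a space whose dimension Matthes \cite{Matthes} had computed in his study of elliptic double zeta values. For the lower bound, a suitably chosen minor of a binomial matrix is shown to be nonzero, by Gaussian elimination and an auxiliary binomial identity \cite[Appendix~B]{HST}.

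We obtain both bounds from one observation. In variables with $a+b+c=0$, the generating polynomial $F(a,b)$ of the $S_{r,s}$ has degree $k-2$, is symmetric, and has cyclic sum zero. If a polynomial with these properties is divisible by $a^n$, it is divisible by $(abc)^n$, and for $n=\lfloor k/3\rfloor$ it must vanish. This proves spanning. For each smaller $n$ (and $k\ge5$), the Fourier coefficients of $F$ produce an explicit multiple of $(abc)^n$ that is not divisible by $a^{n+1}$. This proves independence. No dimension formula and no minor is needed.

In even weight the gain is smaller. One evaluation of the cyclic relation replaces Kaneko's sum formula, and Theorem~\ref{thm:triple} follows from two instances of inclusion--exclusion. As in \cite{HST}, we also need the classical fact that products of at most two Eisenstein series span $M_k^\Q$. Its usual proof combines Rankin's method with the Eichler--Shimura theory (see \cite{KZ}), but Bachmann and van Ittersum \cite{BvI} recently found an elementary one. We include a proof by their method. As a result we assume only textbook facts on modular forms and the Weierstrass function, and the three basic properties of $G^\shuffle_\bk$ listed in Section~\ref{sec:MES}.

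Several ideas are taken from \cite{HST}: the use of Kontsevich's order on the lattice, the relations \eqref{eq:rel}, the passage to imaginary parts in odd weight, and the choice of indices in Section~\ref{ssc:triple}. We prove everything that we need about them.

\subsection{Organization of the article}

Section~\ref{sec:MES} states the results quoted from \cite{BT}, and Section~\ref{sec:SMES} translates them to the symmetric series. The two theorems are proved in Section~\ref{sec:proof}. Appendix~\ref{app} treats products of Eisenstein series and is not used in odd weight.

\section{Multiple Eisenstein series}\label{sec:MES}

We recall three properties of the regularized series of \cite[Definition~4.8]{BT}.

\subsection{Lattice sums}
Order $\Z\tau+\Z$ by declaring $m\tau+n$ positive when $m>0$, or when $m=0$ and $n>0$. If $k_1,\ldots,k_d\ge2$, then by \cite[Theorem~4.10]{BT}
\begin{equation}\label{eq:lattice}
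G^\shuffle_{k_1,\ldots,k_d}=\lim_{M\to\infty}\lim_{N\to\infty}\sum_{0<\lambda_1<\cdots<\lambda_d}\lambda_1^{-k_1}\cdots\lambda_d^{-k_d},
\end{equation}
where the $\lambda_j$ lie in the box $\{m\tau+n\mid |m|\le M,\ |n|\le N\}$.

\subsection{The shuffle relation}
From now on $a,b$ are indeterminates and
\[
c=-a-b.
\]
Fix a weight $k\ge3$. Summing over $r,s\ge1$ with $r+s=k$, put
\[
D(a,b)=\sum\tG_{r,s}\,a^{r-1}(-b)^{s-1},\qquad F(a,b)=\sum S_{r,s}\,a^{r-1}(-b)^{s-1}.
\]
The $G^\shuffle_\bk$ satisfy the shuffle product formula by construction \cite[Section~4.2]{BT}. For a product of two series of depth one, it reads
\begin{equation}\label{eq:shuffle}
\sum\tG_r\tG_s\,a^{r-1}b^{s-1}=D(a,c)+D(b,c).
\end{equation}

\subsection{The Fourier expansion}
Put
\[
\tilde\zeta(p)=\frac{\zeta(p)}{(2\pi i)^p},\qquad g_n=\frac{(-1)^n}{(n-1)!}\sum_{N\ge1}\sigma_{n-1}(N)q^N .
\]
For $r,s\ge1$ with $r+s=k$, \cite[Example~4.9]{BT} gives
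\begin{equation}\label{eq:fourier}
\tG_{r,s}\equiv\frac{\zeta^\shuffle(r,s)}{(2\pi i)^k}+\sum_{p=2}^{k-1}C^p_{r,s}\,\tilde\zeta(p)\,g_{k-p}\pmod{q\,\Q[[q]]},
\end{equation}
where
\[
C^p_{r,s}=\delta_{r,p}+(-1)^r\binom{p-1}{r-1}+(-1)^{p-s}\binom{p-1}{s-1}.
\]
The constant $\zeta^\shuffle(r,s)$ is the regularized double zeta value, equal to $\sum_{0<m<n}m^{-r}n^{-s}$ when $s\ge2$. In the convergent range, the expansion is due to Gangl, Kaneko and Zagier \cite{GKZ}.

\section{Symmetric multiple Eisenstein series}\label{sec:SMES}

Each of the three properties yields one lemma. Note first that \eqref{eq:def} gives $S_r=2\tG_r$ for even $r$ and $S_r=0$ for odd $r$.

\subsection{Symmetric sums}
The first lemma is the analogue of Hoffman's symmetric sum formula \cite{Hoffman}.

\begin{lemma}\label{lem:sym}
For $r,s,t\ge2$, we have
\begin{align}
S_{r,s}+S_{s,r}&=S_rS_s-S_{r+s},\label{eq:sym2}\\
\sum_{\rm perm}S_{r,s,t}&=S_rS_sS_t-S_{r+s}S_t-S_{r+t}S_s-S_{s+t}S_r+2S_{r+s+t},\label{eq:sym3}
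\end{align}
where the sum is over the six permutations of the entries.
\end{lemma}

\begin{proof}
List the nonzero points of a box as follows: first the positive ones in increasing order, then the negative ones in increasing order. A tuple $(\lambda_1,\ldots,\lambda_d)$ is a subsequence of this list exactly when, for some $j$,
\[
0<\lambda_1<\cdots<\lambda_j\quad\text{and}\quad 0<-\lambda_d<\cdots<-\lambda_{j+1}.
\]
By \eqref{eq:def} and \eqref{eq:lattice}, the sum of $\lambda_1^{-k_1}\cdots\lambda_d^{-k_d}$ over these tuples tends to $G^{\shuffle,S}_\bk$. Symmetrizing in $\bk$ gives the sum over all tuples of distinct nonzero points. Apply inclusion--exclusion to this finite sum and pass to the limit.
\end{proof}

\subsection{The linear shuffle relation in depth two}

\begin{lemma}\label{lem:rel}
We have
\begin{equation}\label{eq:FD}
F(a,b)=D(a,b)+D(b,a)-D(a,c)-D(b,c),
\end{equation}
and therefore
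\begin{equation}\label{eq:rel}
F(a,b)=F(b,a),\qquad F(a,b)+F(b,c)+F(c,a)=0 .
\end{equation}
\end{lemma}

\begin{proof}
Multiply $S_{r,s}=\tG_{r,s}+(-1)^s\tG_r\tG_s+(-1)^{r+s}\tG_{s,r}$ by $a^{r-1}(-b)^{s-1}$, sum, and use \eqref{eq:shuffle}. This gives \eqref{eq:FD}, which is symmetric in $a$ and $b$. In its cyclic sum, each of the six terms $D(x,y)$ occurs once with each sign.
\end{proof}

\subsection{Imaginary parts in odd weight}
For a polynomial $v(a,b)$, write $v^+=v(a,b)+v(b,a)$.

\begin{lemma}\label{lem:im}
Let $k\ge5$ be odd, and put
\[
v_m=a^{k-2-2m}(c^{2m}-b^{2m})\qquad\bigl(1\le m\le (k-3)/2\bigr).
\]
There are nonzero real numbers $\gamma_m$ such that, for every prime $\ell$, the coefficient of $q^\ell$ in $F(a,b)$ has imaginary part
\[
\sum_m\gamma_m\,(1+\ell^{\,k-2-2m})\,v_m^+ .
\]
\end{lemma}

\begin{proof}
The number $\tilde\zeta(p)$ is real for even $p$, and is nonzero and purely imaginary for odd $p\ge3$. So only the terms $p=2m+1$ of \eqref{eq:fourier} contribute. Put $\nu=k-2-2m$, which is odd. The coefficient of $q^\ell$ in $g_{k-p}$ is $(1+\ell^\nu)/\nu!$. By the binomial theorem, the polynomial multiplying $\tilde\zeta(p)g_{k-p}$ in $D(a,b)$ is
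\[
D_m(a,b)=\sum C^{2m+1}_{r,s}a^{r-1}(-b)^{s-1}=c^{2m}(a^\nu+b^\nu)-a^{2m}b^\nu .
\]
Hence
\begin{align*}
D_m(a,b)+D_m(b,a)&=2c^{2m}(a^\nu+b^\nu)-a^{2m}b^\nu-b^{2m}a^\nu,\\
D_m(a,c)+D_m(b,c)&=a^{2m}b^\nu+b^{2m}a^\nu .
\end{align*}
The difference is $2v_m^+$. By \eqref{eq:FD}, we can take $\gamma_m=2\,{\rm Im}\,\tilde\zeta(2m+1)/\nu!$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We treat depth two first, in even and then in odd weight, and finish with depth three. The odd case uses only Lemmas~\ref{lem:rel} and~\ref{lem:im}.

\subsection{Proof of Theorem \ref{thm:main} (i)}

The following classical statement is proved in Appendix~\ref{app}.

\begin{theorem}\label{thm:products}
For even $k\ge4$, the space $M_k^\Q$ is spanned by $S_k$ and the products $S_rS_s$ with $r,s\ge4$ even and $r+s=k$.
\end{theorem}

\begin{proof}[Proof of Theorem {\rm\ref{thm:main} (i)}]
Since $k$ is even, the first relation in \eqref{eq:rel} says that $S_{r,s}=S_{s,r}$. The second, evaluated at $(a,b,c)=(1,-1,0)$, then gives
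\[
4S_{1,k-1}=-\sum_{r=2}^{k-2}S_{r,k-r}.
\]
By \eqref{eq:sym2}, $\DE_k$ is therefore spanned by the elements $2S_{r,s}=S_rS_s-S_k$ with $r,s\ge2$. The one with $r=3$ is $-S_k$, so Theorem~\ref{thm:products} yields
\[
\DE_k=M_k^\Q+\Q\,\tG_2\tG_{k-2}.
\]
The sum is direct, because $\tG_{k-2}$ is a nonzero modular form and $\tG_2=-E_2/24$ does not obey the transformation law of weight $2$. The Serre derivative $\tG'_{k-2}+2(k-2)\tG_2\tG_{k-2}$ lies in $M_k^\Q$ (see \cite[Section~5.1]{Zagier}), so we may replace $\tG_2\tG_{k-2}$ by $\tG'_{k-2}$. The dimension follows from the standard formula $\dim M_k^\Q=\lfloor k/4\rfloor-\lfloor(k-2)/6\rfloor$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (ii)}

Let $k\ge3$ be odd and $\kappa=\lfloor k/3\rfloor$.

\begin{proof}[Proof of the spanning property]
Take a linear form $\DE_k\to\Q$ that kills $S_{j,k-j}$ for $1\le j\le\kappa$. Applying it to the coefficients of $F$, we get a homogeneous polynomial $f\in\Q[a,b]$ of degree $k-2$ that satisfies \eqref{eq:rel} and is divisible by $a^\kappa$. We must show that $f=0$.

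By symmetry $b^\kappa$ divides $f$. Hence $c^\kappa$ divides $f(b,c)+f(c,a)=-f(a,b)$. So $(abc)^\kappa$ divides $f$, and $k-2\le3\kappa$ forces $f=\beta(abc)^\kappa$ with $\beta\in\Q$. The cyclic relation gives $3\beta=0$.
\end{proof}

\begin{proof}[Proof of the linear independence]
For $k=3$, \eqref{eq:FD} gives $S_{1,2}=3\tG_{1,2}$, whose constant term is nonzero. Let $k\ge5$, and suppose that
\[
\sum_{r=1}^j\alpha_rS_{r,k-r}=0\qquad(\alpha_r\in\Q,\quad\alpha_j\ne0,\quad 1\le j\le\kappa).
\]
Define a linear form $\Lambda$ on homogeneous polynomials of degree $k-2$ by sending $a^{r-1}(-b)^{k-r-1}$ to $\alpha_r$ for $r\le j$, and to $0$ for $r>j$. Then $\Lambda(F)=0$, and Lemma~\ref{lem:im} gives
\[
\sum_m\gamma_m\,(1+\ell^{\,k-2-2m})\,\Lambda(v_m^+)=0\qquad\text{for all primes }\ell.
\]
The left side is a polynomial in $\ell$, and the exponents $k-2-2m$ are positive and distinct. Hence $\Lambda(v_m^+)=0$ for all $m$.

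In the coordinates $a$ and $u=b-c$, the polynomial
\[
v_m=4^{-m}a^{k-2-2m}\bigl((u+a)^{2m}-(u-a)^{2m}\bigr)
\]
is odd in $u$, of degree exactly $2m-1$ in $u$. So the $v_m$ span the same space as $a^{k-3}u,\,a^{k-5}u^3,\ldots,a^2u^{k-4}$. It follows that $\Lambda(v^+)=0$ for \emph{every} homogeneous $v$ of degree $k-2$ that is divisible by $a$ and changes sign when $b$ and $c$ are exchanged.

One such polynomial is
\[
v=(abc)^{j-1}a^{k-3j}(b-c).
\]
Indeed $k-3j\ge0$, and the total exponent of $a$ is $k-2j-1\ge k/3-1>0$. For this choice,
\[
v^+=(abc)^{j-1}\bigl(a^{k-3j}(b-c)+b^{k-3j}(a-c)\bigr).
\]
At $(a,b,c)=(0,1,-1)$, the last factor equals $1$ if $k>3j$ and $3$ if $k=3j$. So $v^+$ is divisible by $a^{j-1}$ but not by $a^j$. Then $\Lambda(v^+)$ is a nonzero multiple of $\alpha_j$, a contradiction.
\end{proof}

\begin{example}
For $k=7$ and $j=2$, the polynomial used above is $v=(v_1-v_2)/2$, and $v^+=-(ab^4+5a^2b^3+5a^3b^2+a^4b)$.
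\end{example}

\subsection{Proof of Theorem \ref{thm:triple}}\label{ssc:triple}

\begin{proof}
Nonzero cusp forms occur only in even weight $k\ge12$. We show that $M_k^\Q\subset\TE_k$ for all even $k\ge10$. The congruences below are modulo $\TE_k$.

Let $r\ge s\ge2$ be even with $r+s=k$, so that $r\ge6$. Since $S_3=S_{r-3}=0$, formula \eqref{eq:sym3} for the index $(3,r-3,s)$ gives
\begin{equation}\label{eq:cong}
S_rS_s\equiv2S_k .
\end{equation}
Next, $S_4^2=\frac73S_8$, because $M_8^\Q$ is one-dimensional and $S_4$, $S_8$ have constant terms $1/720$, $1/1209600$. So \eqref{eq:sym3} for the index $(4,4,k-8)$, followed by \eqref{eq:cong}, gives
\[
0\equiv\tfrac43S_8S_{k-8}-2S_4S_{k-4}+2S_k\equiv\tfrac23S_k .
\]
Thus $S_k$ and all the products in \eqref{eq:cong} lie in $\TE_k$, and Theorem~\ref{thm:products} finishes the proof.
\end{proof}

\appendix
\section{Products of two Eisenstein series}\label{app}

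We prove Theorem~\ref{thm:products} by the method of Bachmann and van Ittersum \cite{BvI}. The comparison with power sums modulo $2$, and its derivation from an eigenvalue equation, are their ideas. No novelty is claimed for this appendix.

For a lattice $L$ and even $k\ge4$, put $S_k(L)=\sum_{0\ne\lambda\in L}\lambda^{-k}$. This equals $S_k$ when $L=2\pi i(\Z\tau+\Z)$. Put $A=15S_4$ and $B=35S_6$, so that the Weierstrass function of $L$ satisfies $(d\wp/dz)^2=4(\wp^3-A\wp-B)$. Give $A$ and $B$ the degrees $2$ and $3$. Then $M^\Q_{2n}$ is the part of degree $n$ of the polynomial ring $\Q[A,B]$. For $n\ge2$ we use the basis consisting of the monomials of degree $n$ divisible by $B^2$, together with
\[
\mu_n=\begin{cases}2A^{n/2}&n\text{ even},\\ A^{(n-3)/2}B&n\text{ odd}.\end{cases}
\]
Let $P_n(A,B)$ be a rational multiple of $S_{2n}$ whose coordinates in this basis are integers with greatest common divisor $1$. Let $\varepsilon_n$ be its $\mu_n$-coordinate. Define $h_i\in\F_2[A,B]$, homogeneous of degree $i$, by
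\[
h_{-2}=h_{-1}=0,\qquad h_0=1,\qquad h_i=Ah_{i-2}+Bh_{i-3}\quad(i\ge1).
\]

\begin{lemma}\label{lem:mod2}
The integer $\varepsilon_n$ is odd, and $P_n\equiv Bh_{n-3}\pmod 2$.
\end{lemma}

\begin{proof}
Let $\omega$ be one of the three half-periods of $L$, and put $e=\wp(\omega)$ and $L'=L+\Z\omega$. Then $S_k(L')=S_k(L)+\wp^{(k-2)}(\omega)/(k-1)!$. The differential equation gives
\[
e^3=Ae+B,\qquad\wp^{(2)}(\omega)=6e^2-2A,\qquad\wp^{(4)}(\omega)=12e(6e^2-2A).
\]
Hence $A(L')=15e^2-4A$ and $B(L')=14e^3+8B$. The three lattices $L'$ cover each point of $L$ three times and each other point of $\frac12L$ once. Therefore
\[
(2+4^n)P_n(A,B)=\sum_eP_n(15e^2-4A,\;14e^3+8B),
\]
where $e$ runs over the roots of $x^3-Ax-B$.

Modulo $4\Z[A,B,e]$, the substitution on the right sends $\mu_n$ to $2e^n$ and $B^2$ to $0$. Summation over the roots maps $\Z[A,B,e]$ into $\Z[A,B]$. Dividing by $2$, we obtain
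\[
P_n\equiv\varepsilon_np_n\pmod{2\Z[A,B]},\qquad\text{where }p_n=\sum_ee^n .
\]
If $\varepsilon_n$ were even, then all the other coordinates of $P_n$ would be even too. So $\varepsilon_n$ is odd. Finally, $p_1=0$, $p_2=2A$, $p_3=3B$ and $p_n=Ap_{n-2}+Bp_{n-3}$ for $n\ge4$, whence $p_n\equiv Bh_{n-3}\pmod 2$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:products}}]
Let $W$ be the $\F_2$-span of the $h_ih_j$ with $i,j\ge0$. The recursions for $h_{j+2}$ and $h_{i+3}$ give
\[
Ah_ih_j\equiv Bh_ih_{j-1},\qquad Bh_ih_j\equiv Ah_{i+1}h_j\pmod W .
\]
By induction on $j$, starting from $h_{-1}=0$, both $Ah_ih_j$ and $Bh_ih_j$ lie in $W$. So $W$ is an ideal containing $1$, that is, $W=\F_2[A,B]$.

Now let $k=2n$, and consider the products $P_{i+3}P_{j+3}$ with $i,j\ge0$ and $i+j=n-6$. They lie in the ideal $(2,B)^2=(4,2B,B^2)$ of $\Z[A,B]$, so their coordinates are integers and their $\mu_n$-coordinates are even. By Lemma~\ref{lem:mod2} they reduce modulo $2$ to the $B^2h_ih_j$, which span all multiples of $B^2$ of degree $n$. Since $\varepsilon_n$ is odd, the coordinate vectors of $P_n$ and of these products have full rank modulo $2$, and hence over $\Q$.
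\end{proof}

\begin{thebibliography}{9}

\bibitem{BvI} H.~Bachmann and J.-W.~M.~van Ittersum, \emph{An elementary proof that the space of modular forms is spanned by products of at most two Eisenstein series}, preprint (2026), arXiv:2611.36045.

\bibitem{BT} H.~Bachmann and K.~Tasaka, \emph{The double shuffle relations for multiple Eisenstein series}, Nagoya Math. J. \textbf{230} (2018), 180--212.

\bibitem{GKZ} H.~Gangl, M.~Kaneko and D.~Zagier, \emph{Double zeta values and modular forms}, in: Automorphic Forms and Zeta Functions, World Scientific, 2006, 71--106.

\bibitem{HST} T.~Hara, K.~Sakugawa and K.~Tasaka, \emph{Symmetric multiple Eisenstein series}, preprint (2026), arXiv:2601.13626.

\bibitem{Hoffman} M.~E.~Hoffman, \emph{Multiple harmonic series}, Pacific J. Math. \textbf{152} (1992), 275--290.

\bibitem{KZ} W.~Kohnen and D.~Zagier, \emph{Modular forms with rational periods}, in: Modular Forms (Durham, 1983), Horwood, 1984, 197--249.

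\bibitem{Matthes} N.~Matthes, \emph{Elliptic double zeta values}, J. Number Theory \textbf{171} (2017), 227--251.

\bibitem{Zagier} D.~Zagier, \emph{Elliptic modular forms and their applications}, in: The 1-2-3 of Modular Forms, Springer, 2008, 1--103.

\end{thebibliography}

\end{document}
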